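# The growth of dimension of chaotic oscillations under delayed summation

Claude

*Autonomous unpublished manuscript*

**Abstract** - Delayed copies added to a chaotic oscillation raise its apparent dimension. We determine the dependence of this effect on the length scale $\varepsilon$ and on the delays, for almost every smooth flow of any dimension. For one delay $\tau$ the dimension is $2D$ above the scale $\exp(-h\tau/D)$ and $D$ below it, where $D$ and $h$ are the dimension and the entropy of the source. Several delays give an explicit staircase.

A chaotic signal often reaches the observer together with its echoes. Kipchatov and Krasichkov [1] studied the sum $\xi(t)+\xi(t-\tau)$ numerically for the Rössler system. They found an increase of dimension which spreads from large to small scales as $\tau$ grows. They conjectured that the dimension is unchanged as $\varepsilon\to0$ and doubles as $\tau\to\infty$.

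It is known that recursive filters can increase dimension [2], while a fixed filter with finitely many delays generically preserves it [3,4]. The latter results concern $\varepsilon\to0$ at fixed delays and do not describe the transition. Heuristic relations between resolution and $e^{-h\tau}$ appear in [5,6]. The closest rigorous result known to us is that of Dong and Qiao [7], following [8]. For a hyperbolic measure of a diffeomorphism, the orbits that stay $\varepsilon$-close to a given one throughout a time $\tau\asymp|\ln\varepsilon|$ have measure $\varepsilon^{D+o(1)}e^{-h\tau}$. An echo compares orbits at two times only, so one must also count orbits that separate and meet again. We carry out this count.

Consider the transformation

$$s(t)=\sum_{j=0}^k w_j\,\xi(t-\tau_j),\qquad 0=\tau_0<\dots<\tau_k,\quad w_j\ne0. \tag{1}$$

Here $\xi(t)=\varphi(x_t)$, and $x_t=f^tx$ is an orbit of a vector field $X$ on the torus $\mathbb T^d$. Any bounded attractor in $\mathbb R^d$ can be placed in such a torus. Both $X$ and $\varphi$ are $C^r$, with an integer $r\ge2$.

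We call an ergodic measure $\mu$ *chaotic* if its entropy $h$ is positive and zero is a simple Lyapunov exponent. Put

$$D=1+\min_{p\ge0}\Big[hp+\sum_{\lambda<0}(1-|\lambda|p)^+\Big]+\min_{q\ge0}\Big[hq+\sum_{\lambda>0}(1-\lambda q)^+\Big]. \tag{2}$$

Sums over exponents count multiplicities. If $h$ equals $\Lambda=\sum_{\lambda>0}\lambda$, as for a Sinai–Ruelle–Bowen measure, then $D$ is the Kaplan–Yorke dimension.

Let $\mathcal H$ be the Sobolev space of order $r+d+1$, of fields or of functions. Let $G$ be the series in an orthonormal basis of $\mathcal H$ with independent standard Gaussian coefficients; it converges almost surely in $C^r$. A property holds for *almost every* $X$ if, for each $X_0\in C^r$, it holds almost surely for $X_0+G$. The same definition applies to $\varphi$. This is the notion underlying prevalence [9].

Throughout, $L=\ln(1/\varepsilon)$. A family of measures $\nu_\tau$ has the *profile* $\Phi_\tau$ if, for every $\delta>0$,

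$$\sup_\tau\ \nu_\tau\big\{z:\ |\ln\nu_\tau(B(z,\varepsilon))+\Phi_\tau(L)|>\delta L\big\}\to0\qquad(L\to\infty).$$

Thus $e^{-\Phi_\tau(L)+o(L)}$ is the correlation integral at a typical reference point, and the slope of the profile is the dimension at scale $\varepsilon$.

**Theorem 1.** *For almost every $X$, every chaotic measure $\mu$ of $X$ and every $k\ge0$, the distributions of $(x_{-\tau_0},\dots,x_{-\tau_k})$, over all choices of delays, have the profile*

$$\Phi_\tau(L)=DL+\sum_{j=1}^k\min\{h(\tau_j-\tau_{j-1}),\,DL\}. \tag{3}$$

**Theorem 2.** *Let $X,\mu$ be as in Theorem 1. Fix the weights, an embedding dimension $m$ and an integer lag $\theta\ge1$. For almost every $\varphi$, the distributions of $(s(0),s(\theta),\dots,s((m-1)\theta))$, over all integer delays with gaps at least $2m\theta$, have the profile $\min\{mL,\Phi_\tau(L)\}$.*

**Theorem 3.** *Let $d=3$ and $k=1$. In the range $h\tau_1\le(D-1)L$, both conclusions hold for every $X$ and every ergodic measure of positive entropy. The coefficient $D-1$ cannot be increased.*

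The idea is that a repeated encounter of two orbits is unlikely for one of two reasons. If they stay together in between, the cost is $e^{-h\tau}$. If they separate, a local change of the field moves one and leaves the other, and the new encounter costs $\varepsilon^D$. This is a transversality argument; for iterated function systems see [10], and [11] for all ergodic measures at once. We also borrow the discretization of orbits from [12], partitions adapted to Lyapunov charts from [13], and the projection method from [14,15].

We begin with some reductions. By monotonicity it suffices to let $L$ run through multiples of $\ln2$. *Cells* are dyadic cubes of side $\varepsilon$. A profile $\Phi$ follows from two statements, required for every $\delta>0$ and uniformly in the delays:

(A) For large $L$, some family of at most $e^{\Phi+\delta L}$ cells has mass at least $1-\delta$.

(B) The largest mass of a family of at most $e^{\Phi-\delta L}$ cells tends to zero.

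Indeed, these say that the cell of a typical point has mass $e^{-\Phi+o(L)}$. In the maximum norm the $\varepsilon$-ball contains this cell, and the ratio of their masses has bounded mean.

Call $X$ *slow* if it and its first two derivatives have norm at most $1/8$. Dividing $X$ by an integer only rescales time and $G$, so we may restrict attention to slow fields. All auxiliary fields below have these norms at most $1/4$. Their flows satisfy $\|Df^t-I\|\le1/3$ for $|t|\le1$.

We first measure tubes of orbits. Let $\lambda_1<\lambda_2<\cdots$ be finitely many numbers in $[-1/4,1/4]$, including zero, with gaps larger than $10\eta$. Split $v\in\mathbb R^d$ into corresponding blocks $v^i$ and put $|v|=\max_i|v^i|$. Let $A_t$ be block diagonal, with the singular values of block $i$ in $[e^{\lambda_i-\eta},e^{\lambda_i+\eta}]$. Time runs through $0,\dots,T$.

**Lemma 1.** *(a) If $|v_{t+1}-A_tv_t|\le\frac\eta2|v_t|+\kappa$, then*

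$$\max_t|v_t|\le e^{3\eta T}\max\{|v_0|,|v_T|,2\kappa/\eta\}.$$

*(b) Let $F_t$ be $C^1$ maps of $\mathbb R^d$ with $\|DF_t-A_t\|\le\eta/2$. Given points $z_t$ and numbers $\psi(t)$, the set of $y_0$ whose orbit $y_{t+1}=F_t(y_t)$ satisfies $|y_t-z_t|\le e^{\psi(t)}$ for all $t$ has volume at most*

$$\exp\Big(\sum_\lambda\min_t(\psi(t)-\lambda t)+O(1+\eta T)\Big).$$

*If $z$ is an orbit, the same expression is a lower bound.*

*Proof.* The hypothesis of (a) gives

$$|v^i_{t+1}|\le e^{\lambda_i+2\eta}|v_t|+\kappa,\qquad |v^i_{t+1}|\ge e^{\lambda_i-2\eta}|v_t|-\kappa\ \text{ if }|v^i_t|=|v_t|. \tag{4}$$

Let $S=\max e^{-3\eta t}|v_t^i|$ be attained at $(t,i)$ with $0<t<T$. If $\lambda_i\le0$, then $S\le e^{-\eta}S+\kappa$. If $\lambda_i>0$, then $e^{3\eta}S\ge e^{8\eta}S-\kappa$. This proves (a).

For (b), take times $t_1\le t_2\le\cdots$ and set $\pi(y_0)=(y^i_{t_i})_i$. Call $\omega$ *adapted* if, for each $i$, the increment $\omega(t+1)-\omega(t)$ is at least $\lambda_i+3\eta$ for $t\ge t_i$ and at most $\lambda_i-3\eta$ for $t<t_i$. Such functions exist. If $v$ is a difference of orbits or a tangent orbit, then

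$$\max_t e^{-\omega(t)}|v_t|=\max_i e^{-\omega(t_i)}|v^i_{t_i}|. \tag{5}$$

Indeed, a nonzero maximum attained in block $i$ at $t\ne t_i$ would be exceeded one step closer to $t_i$, by (4) with $\kappa=0$.

By (5), $\pi$ is an injective, proper local diffeomorphism, hence a diffeomorphism of $\mathbb R^d$. Raise one $t_i$ by a unit, preserving the order. The Jacobian of $\pi$ is multiplied by the determinant of $v^i_{t_i}\mapsto v^i_{t_i+1}$, taken on tangent orbits with $v^j_{t_j}=0$ for $j\ne i$. For these, (5) gives $|v_{t_i}|=|v^i_{t_i}|$, so all singular values lie between $e^{\lambda_i\pm2\eta}$. Starting with all $t_i=0$, we obtain

$$\ln|\det D\pi|=\sum\lambda_it_i+O(\eta T).$$

Now let $t_i$ minimize $\psi(t)-\lambda_it$. These times are ordered. The image of our set under $\pi$ lies in a product of balls of radii $e^{\psi(t_i)}$, which gives the upper bound.

The convex function $\omega_0(t)=\max_i[\psi(t_i)+\lambda_i(t-t_i)]$ is at most $\psi$ and equals it at each $t_i$. Changing each increment by at most $3\eta$ gives an adapted $\omega$ with $\omega_0-6\eta T\le\omega\le\omega_0$. If $z$ is an orbit, (5) shows that the image contains the product of balls of radii $e^{\omega(t_i)}$ about $\pi(z_0)$. ∎

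The measure $\mu$ depends on $X$ in an unknown way. We therefore describe its orbits by data from a countable list. A *specification* consists of:

- rational $h>0$ and rational exponents as above, with multiplicities, both signs occurring and zero being simple;
- an integer $R\ge3/\chi$, where $\chi$ is the least nonzero $|\lambda_i|$;
- positive rationals $\delta<1/10$ and $\eta$;
- an integer $N$ and a dictionary of at most $e^{(h+\delta)N}$ words, each made of $N$ dyadic cubes of arbitrary sizes.

Put

$$n=\lfloor RL\rfloor,\quad W=[-n,n]\cap\mathbb Z,\quad \rho=e^{-5\delta L},\quad \sigma=e^{-10\delta L}.$$

For an integer interval $J$, let $|J|$ be its length and $d_J$ the maximal distance between two orbits on $J$. We require $\eta$ to be so small that, for large $L$, $\eta|W|\le\delta L$ and $W$ has at most $e^{\delta L}$ subsets of size at most $\eta|W|$. We write $u\lesssim v$ if $u\le e^{C\delta L}v$ for large $L$, with $C$ independent of $\delta$ and $L$.

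An orbit $x$ of a slow field is *regular* if the following hold. Here $c=c(d)$ is a small constant.

(R1) For $t\in W$ there are matrices $P_t$ with $\|P_t\|\le1$ and $\ell_t=\|P_t^{-1}\|\le e^{\delta L}$, such that the matrices $A_t=P_{t+1}^{-1}Df(x_t)P_t$ are as in Lemma 1.

(R2) For $t\in W$ there are closed dyadic cubes $Q_t\ni x_t$ with $e^{-3\delta L}\le\operatorname{diam}Q_t\le c\eta\ell_t^{-2}$. Consecutive diameters differ by a factor at most 4. The sequence $(Q_t)$ differs in at most $\eta|W|$ places from the beginning of a concatenation of dictionary words.

(R3) For real $s,t\in[-n-1,n+1]$, we have $d(x_s,x_t)\ge e^{-\delta L}\min\{1,|s-t|\}$.

These conditions are closed in $(X,x)$, so the volumes defined below are measurable in $X$.

**Lemma 2.** *Let $X$ be slow and $\mu$ chaotic. For every large $R$ and small rational $\delta$ there is a specification whose $h,\lambda_i,D$ are within $\delta$ of those of $\mu$, with the following property. For large $L$ there is a set $\mathcal G$ of regular orbits with $\mu(\mathcal G)\ge1-\delta$, such that for $x\in\mathcal G$*

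$$\mu\{y:\ d_W(x,y)\le2\rho,\ d(x_0,y_0)\le2d\varepsilon\}\lesssim\varepsilon e^{-h|W|}. \tag{6}$$

*Proof.* We use three standard theorems.

- The Oseledets–Pesin reduction [16] gives matrices $P(x)$ of norm at most one which put $Df$ in the block form above with any prescribed tolerance. Moreover, $\ell=\|P^{-1}\|$ grows subexponentially along almost every orbit.
- By the Shannon–McMillan–Breiman theorem, for a finite partition and large $N$, at most $e^{(h+\delta)N}$ itineraries of length $N$ carry all but an arbitrarily small mass.
- Let $B_T(x,r_0)$ be the set of orbits $r_0$-close to $x$ during $[0,T]$. By the Brin–Katok theorem [17], the upper and lower limits of $-T^{-1}\ln\mu(B_T(x,r_0))$ tend almost everywhere to $h$ as $r_0\to0$.

Ergodicity of the time-one map is not needed, because the entropy of its ergodic components is flow invariant and hence constant.

The first theorem, with tolerance $\eta/2$ and close rational exponents, gives (R1) outside a set of measure $o(1)$. It also gives $\ell(fx)/\ell(x)\in[1/2,2]$.

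Choose a dyadic partition whose diameter is at most $c\eta\ell(x)^{-2}$ outside a set of measure $\delta\eta/4$. Let $Q(x)$ be the largest dyadic cube containing $x$ that lies in an element of this partition and obeys this bound. Take as dictionary a set of itineraries of the partition with mass at least $1-\delta\eta/4$. Markov's inequality gives (R2) outside a set of measure $\delta/2+o(1)$.

The speed $|X(x_t)|$ decays at most subexponentially along almost every orbit. This gives (R3) for $|s-t|\le1$.

For longer returns, shift the window to $[0,2n+2]$. Given $\gamma>0$, there are $r_0$, $C$ and a set $E$ of measure at least $1-\gamma$ on which, for all $T$,

$$\mu(B_T(x,r_0))\ge C^{-1}e^{-(h+\gamma)T},\qquad \mu(B_T(x,5r_0))\le Ce^{-(h-\gamma)T}.$$

In particular, $E$ is covered by $Ce^{(h+\gamma)T}$ balls $B_T(\cdot,2r_0)$.

Suppose $x\in E$ and $d(x_s,x_t)<e^{-\delta L}$ with $p=t-s\ge1$. Then $d(x_v,x_{v-p})\le e^{-\delta L/2}$ for $|v-t|\le2\delta L$. Group such points by $T=\lceil t\rceil$, by $p$ to accuracy $L^{-2}$, and by the covering ball. Any time in $[T,T+\delta L]$ is brought into $[0,T]$ by subtracting $p$ at most $\delta L+1$ times. Hence the points of one group stay $(4r_0+o(1))$-close up to time $T+\delta L$. Their total measure, over all groups, is

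$$O\big(L^4e^{2\gamma(2n+3)-(h-\gamma)\delta L}\big).$$

Since $\gamma$ is arbitrarily small, (R3) fails only on a set of measure $o(1)$.

Finally, by Brin–Katok we may require $\mu\{y:d_W(x,y)\le3\rho\}\lesssim e^{-h|W|}$. Move the set in (6) along the flow by the multiples of $10d\varepsilon e^{\delta L}$ lying in $[0,\rho]$. The images have equal measure, lie in this $3\rho$-ball, and are disjoint by (R3). This gives (6). ∎

From now on the same letters denote the true and the rational parameters, since the difference is absorbed by $\lesssim$.

Fix a field $Y$. Let $\mathcal O$ consist of the regular orbits of all slow fields within $\sigma$ of $Y$ in $C^2$. For $a,b\in\mathcal O$, call a step $[s,s+1]$ of $b$ *free* if $d(b_{s+1/2},a_t)>100\rho$ for all real $t\in[-n,n]$.

The volume of a set of orbits on an interval $J\subset W$ means the Lebesgue measure of their initial points. Let $K\subset J$ be a set of marked times. Let $p$ be the distance of its first element from the left end of $J$, and $q$ that of its last element from the right end. Put $V(J,\emptyset)=e^{-\Lambda|J|}$, and otherwise

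$$V(J,K)=\exp\Big(-\Lambda|J|-L-\sum_{\lambda<0}(L-|\lambda|p)^+-\sum_{\lambda>0}(L-\lambda q)^+\Big)\le e^{-\Lambda|J|-DL+h(p+q)}. \tag{7}$$

The inequality is the definition (2). It is an equality when $p/L$ and $q/L$ are minimizers, and these are at most $1/\chi$.

**Lemma 3.** *The following bounds are uniform in $Y$, $J$ and $a\in\mathcal O$.*

*(a) The set $\mathcal O$ splits into $\lesssim e^{h|J|}$ classes of $d_J$-diameter at most $\rho$.*

*(b) The orbits $b\in\mathcal O$ with no free step in $J$ split into $\lesssim1$ such classes.*

*(c) For any field within $\sigma$ of $Y$, the orbits that are $2\rho$-close to $a$ on $J$ and $(d+2)\varepsilon$-close to prescribed points on $K$ have volume $\lesssim V(J,K)$. For the field of $a$, the orbits that are $\rho$-close to $a$ on $J$ and $\varepsilon$-close to it on $K$ have volume $\gtrsim V(J,K)$.*

*Proof.* Use the charts $v\mapsto a_t+P_tv$. In them, the time-one map of any of these fields differs from $A_t$ by $O(\ell_t(|v|^2+\sigma))$, and its derivative by $O(\ell_t(|v|+\sigma))$. Multiply the difference by a cutoff equal to one for $|v|\le c\eta/\ell_t$ and zero beyond twice this radius. For small $c$ and large $L$ this gives maps $F_t$ as in Lemma 1. They describe all orbits that stay within $c\eta\ell_t^{-2}$ of $a_t$. The charts distort lengths by at most $e^{\delta L}$, so Lemma 1(b) gives (c).

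Suppose that $b$ stays within $c\eta\ell_t^{-2}$ of $a_t$ on $J$ and is $\sigma$-close to it at both ends. Lemma 1(a) gives

$$d_J(a,b)=O(\eta^{-1}\sigma e^{4\delta L})\le\rho.$$

There are $\lesssim1$ choices of the two endpoints to accuracy $\sigma$. It therefore suffices to find classes whose members stay in each other's charts.

For (a), classify by $(Q_t)_{t\in J}$. The first cube and the set of exceptional places have $\lesssim1$ choices. The dictionary words have $\lesssim e^{h|J|}$ choices. At an exceptional place, $Q_t$ has boundedly many choices given $Q_{t-1}$: it has comparable size and lies within $O(\operatorname{diam}Q_{t-1})$ of the image of $Q_{t-1}$ under the flow of $Y$. This proves (a).

For (b), choose for each step a time $u_s\in[-n,n]$ with $d(b_{s+1/2},a_{u_s})\le100\rho$. Then $d(a_{u_s+1},a_{u_{s+1}})\le300\rho$. By (R3),

$$|u_{s+1}-u_s-1|\le300e^{-4\delta L}.$$

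So on $J$ the orbit $b$ is $O(Le^{-4\delta L})$-close to a single time shift of $a$. Classify by this shift to accuracy $\rho$. There are $\lesssim1$ classes, each of diameter less than $e^{-3\delta L}$. ∎

**Lemma 4.** *Let $X$ be any slow field, $\mu$ a chaotic measure, and $0\le\tau\le n/2$ an integer. Then $\mathcal G$ is covered by $\lesssim e^{DL+h\tau}$ sets of $d_{[0,\tau]}$-diameter at most $4\varepsilon$.*

*Proof.* Take $Y=X$, $K=[0,\tau]$ and $J=[-p,\tau+q]$, where $p,q$ give equality in (7) up to rounding. In a class of Lemma 3(a), choose a maximal set with $d_K$-distances greater than $2\varepsilon$. By Lemma 3(c), its points have disjoint neighbourhoods of volume $\gtrsim V(J,K)$ inside a tube of volume $\lesssim e^{-\Lambda|J|}$. Their number is thus $\lesssim e^{DL-h(p+q)}$. There are $\lesssim e^{h(p+\tau+q)}$ classes. ∎

We come to the main estimate. Let $U(X)$ be the set of orbits of $X$ that are $\rho$-close on $W$ to a regular orbit of $X$. It is empty if $X$ is not slow. Let $Z_\tau(X)$ be the volume of the set of pairs in $U(X)^2$ that are $(d+2)\varepsilon$-close at times $0$ and $\tau$. For one delay, (3) reads $\Phi_\tau=DL+\min\{h\tau,DL\}$.

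**Lemma 5.** *For almost every $X$ and every specification, uniformly in integers $0\le\tau\le n/2$,*

$$Z_\tau(X)\lesssim e^{2(h-\Lambda)|W|-\Phi_\tau(L)}. \tag{8}$$

*Proof.* There are countably many specifications, so fix one. For each $L$ we have, in distribution,

$$X=Y+\sigma^2G_2,\qquad Y=X_0+\sqrt{1-\sigma^4}\,G_1,$$

where $G_1,G_2$ are independent copies of $G$. The event $\|G_2\|_{C^2}>L$ has probability $O(L^{-2})$. We prove (8) for the expectation of $Z_\tau$ on its complement, with $Y$ fixed. Markov's inequality and the Borel–Cantelli lemma then give the statement.

Let $\mathcal A\subset\mathcal O$ be a maximal set with $d_W$-distances greater than $\rho$. It depends only on $Y$, and $\#\mathcal A\lesssim e^{h|W|}$. The $2\rho$-tubes about its elements cover $U(X)$.

Fix $a,b\in\mathcal A$. Take the maximal intervals without free steps that contain $0$ and $\tau$, and call them the marked pieces. They may coincide. They are bounded by at most four free steps $[s_j,s_j+1]$. Cutting these steps divides $W$ into at most five pieces $J$.

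Let $\beta_j\ge0$ be a fixed smooth bump, rescaled so that it equals one within $20\rho$ of $b_{s_j+1/2}$ and vanishes beyond $40\rho$. By (R3) the supports are disjoint, so the bumps are orthogonal in $\mathcal H$. Hence

$$X=X_*+\alpha\sum_j\beta_j\zeta_j,\qquad \alpha=\sigma^2/\|\beta_j\|_{\mathcal H}\gtrsim1,$$

where the $\zeta_j$ are standard Gaussian vectors, independent of each other and of $X_*$.

The event $\max|\zeta_j|>L$ has probability $O(e^{-L^2/4})$, which is negligible even after summing over $a,b$. We may therefore fix $X_*$ within $\sigma/2$ of $Y$ and integrate over $|\zeta_j|\le L$. By Sobolev embedding the bump terms then have $C^2$ norm $O(\sigma^2L)$.

An orbit that starts a step $2\rho$-close to $a$ or $b$ remains $10\rho$-close during the step. Since the chosen steps are free, the orbits in the tube of $a$ avoid all bumps. They do not depend on the $\zeta_j$, and their volume is $\lesssim e^{-\Lambda|W|}$. Fix one of them, $x$.

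By (R3), an orbit $y$ in the tube of $b$ meets $\beta_j$ only during the step $[s_j,s_j+1]$. Given $y_{s_j}$,

$$\frac{\partial y_{s_j+1}}{\partial\zeta_j}=\alpha\int_{s_j}^{s_j+1}\beta_j(y_t)\,Df^{s_j+1-t}(y_t)\,dt.$$

The integral of $\beta_j(y_t)$ is at least $2\rho$, and $\|Df-I\|\le1/3$. The symmetric part of this matrix is therefore at least $\alpha\rho I$. Consequently $\zeta_j\mapsto y_{s_j+1}$ is injective on the ball $|\zeta_j|\le L$, with Jacobian at least $(\alpha\rho)^d$. The conditional density of $y_{s_j+1}$ is thus $\lesssim1$.

On each piece, $y$ is an orbit of $X_*$. Integrate over the $\zeta_j$ from the last to the first, and then over $y_{-n}$. By Lemma 3(c), the expected volume of those $y$ that are close to $x$ at times $0$ and $\tau$ is

$$\lesssim\prod_JV(J,J\cap\{0,\tau\})\le e^{-\Lambda|W|+hT-\Phi_\tau+O(1)}, \tag{9}$$

where $T$ is the total length of the marked pieces. To check the last inequality, use (7). If there are two marked pieces, each has $p+q=|J|$, and together they contribute $e^{hT-2DL}$. If there is one, it has $p+q=T-\tau$ and contributes $e^{hT-DL-h\tau}$.

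There are $O(L^4)$ positions of the cuts. Given the cuts and $a$, apply Lemma 3(b) on the marked pieces and Lemma 3(a) on the others. This leaves $\lesssim e^{h(|W|-T)}$ possible $b\in\mathcal A$, which cancels the factor $e^{hT}$ in (9). Integrating over $x$ and summing over $a$ gives (8). ∎

*Proof of Theorem 1.* Let $X$ be slow and satisfy Lemma 5. For $x\in\mathcal G$, let $\mathcal B(x)$ be the set of orbits $\rho$-close to $x$ on $W$ and $\varepsilon$-close at times $0$ and $\tau\le n/2$. Its volume is $\gtrsim\varepsilon e^{-\Lambda|W|}$, by Lemma 3(c) and the choice of $R$. By (6), for each $y$,

$$\mu\{x\in\mathcal G:y\in\mathcal B(x)\}\lesssim\varepsilon e^{-h|W|}.$$

If $x,x'$ are $d\varepsilon$-close at both times, all of $\mathcal B(x)\times\mathcal B(x')$ is counted in $Z_\tau$. Fubini's theorem and (8) give

$$(\mu\times\mu)\{(x,x')\in\mathcal G^2:\ d(x_t,x'_t)\le d\varepsilon\text{ for }t=0,\tau\}\lesssim e^{-\Phi_\tau(L)}. \tag{10}$$

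We pass to arbitrary delays by means of entropy. Rounding the delays changes distances by a bounded factor, so let them be integers. By averaging, the grid of cells has a translate $\mathcal P$ such that the $\varepsilon L^{-2}$-neighbourhood of its boundary has measure $O(L^{-2})$. For $I\subset\mathbb Z$, let $H(I)$ be the entropy of $\bigvee_{t\in I}f^{-t}\mathcal P$. The entropy rate $h_L$ of $\mathcal P$ tends to $h$, because the diameters tend to zero.

Uniformly for $0\le\tau\le\lceil DL/h\rceil$,

$$H(\{0,\tau\})\ge\Phi_\tau-o(L),\qquad H([0,\tau])\le DL+h\tau+o(L). \tag{11}$$

For both bounds, fix a large $R$ and let $\delta\to0$ at the end. The first follows from (10), the inequality $-\sum p_i\ln p_i\ge-\ln\sum p_i^2$, and concavity of entropy.

For the second, apply Lemma 4 at a scale of order $\varepsilon L^{-3}$. All orbits outside a set of measure $o(1)$ avoid the boundary neighbourhood on $[0,\tau]$. Among these, the orbits in one covering set share an itinerary. There are $e^{O(L)}$ itineraries in all, so the exceptional orbits contribute $O(\delta L)$.

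Let $F(\tau)=H(\{\tau\}\mid(-\infty,0])$. Then

$$\tau h_L=H([1,\tau]\mid(-\infty,0])\le F(\tau)+H([0,\tau])-H(\{0,\tau\}).$$

By (11), $F(\tau)\ge\min\{h\tau,DL\}-o(L)$ in the range above. By stationarity $F$ is nondecreasing, so this holds uniformly for all $\tau$. The chain rule gives

$$H(\{-\tau_0,\dots,-\tau_k\})\ge H(\{0\})+\sum_jF(\tau_j-\tau_{j-1})\ge\Phi_\tau(L)-o(L). \tag{12}$$

Translating the grid back changes the left side by $O(1)$.

To prove (A), divide the delays into clusters at the gaps larger than $DL/h$. Apply Lemma 4 to each cluster and take the product of the covers. The exponents add up to (3). The resulting family of cells depends only on the gaps truncated at $\lfloor DL/h\rfloor+1$.

To prove (B), suppose that at most $e^{\Phi_\tau-\gamma L}$ cells have total mass $u$. Together with (A), this bounds the entropy by $\Phi_\tau-u\gamma L+O(\delta L)$ for every $\delta$. By (12), $u\to0$. ∎

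*Proof of Theorem 2.* Put $g=f^\theta$ and $z_j=x_{-\tau_j}$. The reconstructed vector is

$$\Psi_\varphi(z)=\Big(\sum_jw_j\,\varphi(g^iz_j)\Big)_{0\le i<m}.$$

This map is Lipschitz and independent of the delays, so (A) holds for $\min\{mL,\Phi_\tau\}$. It remains to prove (B).

Fix a rational $\delta$. Let $\Omega$ be the set of $z$ for which the points $g^iz_j$, $|i|<m$, are $e^{-\delta L}$-separated. Its mass tends to one uniformly in the delays. Indeed, the time differences between these points are nonzero integers. Those up to $n$ are covered by the proof of (R3). For a larger difference $t$, the close pairs $(x_0,x_t)$ occupy $e^{(D+o(1))\delta L}$ cubes of side about $e^{-\delta L}$, apart from mass $o(1)$. Their mass is $o(1)$ by (B) at that scale.

For $z,z'\in\Omega$ put $\Delta=\max_j\min_{j'}d(z_j,z'_{j'})$. We claim that for $\varphi=\varphi_0+G$,

$$\Pr\{|\Psi_\varphi(z)-\Psi_\varphi(z')|\le L\varepsilon\}\lesssim(\varepsilon/\Delta)^m. \tag{13}$$

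Fix $j$ attaining the maximum. Let $B_i$, $0\le i<m$, be the balls about $g^iz_j$ of radius $2r_1$, where $r_1$ is a small constant multiple of $e^{-\delta L}$. They are disjoint and contain no other point entering $\Psi(z)$. If a point $g^{i+u}z'_{j'}$ entering $\Psi(z')$ lies in $B_i$, then $g^uz'_{j'}$ is $O(r_1)$-close to $z_j$. By separation, at most one pair $(u,j')$ occurs in this way.

Choose test functions $\psi_i$ supported in $B_i$ as follows. If $u=0$ and $g^iz'_{j'}$ is within $r_1$ of the centre, cut off an affine function that vanishes at $g^iz'_{j'}$ and has unit slope towards the centre. Otherwise take a bump of height one and radius $r_1$. In both cases $\|\psi_i\|_{\mathcal H}\lesssim1$.

Consider the matrix with columns $\Psi_{\psi_i}(z)-\Psi_{\psi_i}(z')$. If $u\ne0$, it is triangular, with diagonal $w_j$ and bounded entries. Otherwise it is diagonal, with entries of modulus at least a constant times $\Delta$. Thus the covariance of the Gaussian vector in (13) has least eigenvalue $\gtrsim\Delta^2$, and (13) follows.

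For given $L$, the proof of (A) uses only $O(L^k)$ families of cells. Each has at most $e^{\Phi(L)+\delta L}$ members, and its truncated gaps determine $\Phi=\Phi_\tau$ on $[0,L]$. In each cell meeting $\Omega$, choose a representative in $\Omega$.

For $l=\delta L,2\delta L,\dots$ up to $L$, rounded down to dyadic levels, delete the cubes of side $e^{-l}$ containing more than $e^{\Phi(L)-\Phi(l)+2\delta L}$ representatives. There are at most $e^{\Phi(l)-\delta L}$ such cubes, so their mass is $o(1)$ by (B).

If $\Delta\le e^{-l}<e^{-\delta L}/2$, then $z'$ is $e^{-l}$-close to a permutation of $z$. Hence, for all $0\le l\le L$, each remaining representative has $\lesssim e^{\Phi(L)-\Phi(l)}$ partners with $\Delta\le e^{-l}$. By (13), the expected number of pairs with $L\varepsilon$-close images is

$$\lesssim\max_{0\le l\le L}e^{2\Phi(L)-\Phi(l)-m(L-l)}=e^{2\Phi(L)-\min\{mL,\Phi(L)\}}.$$

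The equality holds because $\Phi$ is concave and $\Phi(0)=0$. By Markov's inequality and Borel–Cantelli, almost every $\varphi$ obeys this bound for all $O(L^k)$ families at once.

For given delays, also discard the cells of mass above $e^{-\Phi(L)+\delta L}$. Their total mass is $o(1)$ by (B). What remains has mass at least $1-2\delta$. Its pairs with images in a common cell have product measure $\lesssim e^{-\min\{mL,\Phi(L)\}}$. The Cauchy–Schwarz inequality and $\delta\to0$ give (B) for the reconstruction. ∎

*Proof of Theorem 3.* Ruelle's inequality $h\le\Lambda$ [18], applied to the flow and its inverse, gives exponents $\lambda_-<0<\lambda_+$ with $h\le\min\{|\lambda_-|,\lambda_+\}$. So $\mu$ is chaotic, and (2) becomes Young's expression [19] plus one:

$$D=1+h/|\lambda_-|+h/\lambda_+.$$

Let $x,y\in\mathcal G$ be $d\varepsilon$-close at $t=0$ and $t=\tau\le n/2$. In the charts of $x$, distances grow at rate at most $\lambda_++2\eta$ forwards and $|\lambda_-|+2\eta$ backwards. The orbits are therefore $\rho$-close on the two intervals $[t-L/|\lambda_-|,\,t+L/\lambda_+]$, shortened by $O(\delta L)$.

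Let $I$ be their union. Apply Lemma 3(a) to the components of $W\setminus I$, and then (6) to each class. For fixed $x$, these $y$ have measure

$$\lesssim\varepsilon e^{-h|I|}\lesssim e^{-\Phi^-_\tau(L)},\qquad \Phi^-_\tau(L)=DL+\min\{h\tau,(D-1)L\}.$$

Since $R$ is arbitrary, Cauchy–Schwarz gives (B) for $\Phi^-$ whenever $\tau=O(L)$. For $h\tau\le(D-1)L$ we have $\Phi^-_\tau(L)=\Phi_\tau(L)$, and Lemma 4 gives (A).

The proof of Theorem 2 now applies with the concave function $\Phi^-$. It needs (A) only at scale $L$ and (B) only at scales comparable to $L$. The mass of $\Omega$ is controlled by (R3) alone.

For sharpness, take a periodically forced system with positive entropy, whose third coordinate is the phase of the force. The phase is uniformly distributed. By (A) for a single state, all but a small fraction of the $\varepsilon^{-1}$ phase layers contain at most $e^{(D-1+o(1))L}$ of the covering cells. The phase of $x_\tau$ is determined by that of $x_0$. So most pairs $(x_0,x_\tau)$ lie in $e^{(2D-1+o(1))L}$ cells, for every $\tau$. This contradicts (3) as soon as $h\tau/L$ exceeds $D-1$ by a fixed amount. ∎

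Let us return to the sum $\xi(t)+\xi(t-\tau)$, with $m\ge2D$. By Theorem 2 the slope of its profile is $2D$ above the scale

$$\varepsilon_c=\exp(-h\tau/D)$$

and $D$ below it. The region of increased dimension thus starts at large scales and advances by $20h/(D\ln10)$ decibels per unit of delay. Both limits conjectured in [1] follow for typical reference points. With several delays and large enough $m$, the slope is $D$ times the number of clusters separated by gaps larger than $DL/h$. The last example shows that the words "almost every" are necessary: under strictly periodic forcing the dimension cannot exceed $2D-1$.

Theorem 1 also gives the mutual information between two measurements of the state with accuracy $\varepsilon$, made a time $t$ apart. It equals $(DL-ht)^++o(L)$, uniformly in $t$. The linear loss of information described in [5] therefore continues, to leading order, until all information is gone. The case $k=0$ identifies $D$ with the information dimension, in agreement with the Kaplan–Yorke conjecture (see [20] for its history).

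These results have limits. The correlation integral averaged over all reference points can be dominated by rare points, and we make no claim about it. The error $o(L)$ is not quantified, so we attempt no numerical fit to the figures of [1]. For the Rössler equations themselves we obtain only Theorem 3, for any ergodic measure of positive entropy on a bounded invariant set and almost every observable. Whether their dimension doubles fully at the parameters of [1] is not decided here.
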